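\documentclass{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\lp}{\texttt{(}}
\newcommand{\rp}{\texttt{)}}
\newcommand{\vb}{\texttt{|}}
\newcommand{\dt}{{\bullet}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theorem*}{Theorem}

\numberwithin{equation}{section}

\begin{document}
\title[Converses for skew Schur coincidences]
{Converse theorems for coincidences among skew Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 05A16, 15A15}
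\keywords{Skew Schur function, skew-equivalence, ribbon, Jacobi-Trudi determinant}

\begin{abstract}
We prove that composing a connected skew diagram with a ribbon creates no coincidences of skew Schur functions beyond those found by Reiner, Shaw and van Willigenburg. We also give arithmetic conditions under which a skew Schur function determines its diagram up to rotation, and deduce that this happens for almost all connected skew diagrams.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The skew Schur functions $s_D$ are the characters of the Schur and Weyl modules of skew shape, and their coefficients in the Schur basis are the Littlewood-Richardson numbers. Different diagrams can have the same function. We write $D\sim E$, and call $D$ and $E$ \emph{skew-equivalent}, if $s_D=s_E$. Every $D$ is skew-equivalent to its rotation $D^*$ by 180 degrees, and we call $D$ \emph{rigid} if its class $[D]$ is $\{D,D^*\}$. By \cite[Section 6]{RSvW} it suffices to study connected diagrams.

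The construction of skew-equivalences is well understood. Billera, Thomas and van Willigenburg \cite[Theorem 4.1]{BTvW} showed that two ribbons are skew-equivalent exactly when they have factorizations, under a composition $\circ$, that differ by rotating some factors. In particular the class of a ribbon has size a power of $2$. Reiner, Shaw and van Willigenburg \cite{RSvW} defined $D\circ\beta$ for any skew diagram $D$ and ribbon $\beta$. Parts (ii) and (iii) of their Theorem 7.6 say that
\begin{equation}\label{sufficient}
D\sim D'\text{ and }\beta\sim\beta'\quad\Longrightarrow\quad D\circ\beta\sim D'\circ\beta'.
\end{equation}
They gave several further constructions, and conjectured that every class has size a power of $2$ \cite[Conjecture 9.1]{RSvW}. McNamara and van Willigenburg \cite{MvW} merged these constructions into a single composition. They conjectured that two connected diagrams are skew-equivalent if and only if they have factorizations under it that differ by rotating factors \cite[Conjecture 5.7]{MvW}. After work of Yeats \cite{Yeats}, the sufficiency of this condition was proved by Olson-Harris \cite[Theorem 5.3.9]{OH}.

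Much less is known about necessity. Besides ribbons, the classified cases are Ferrers diagrams \cite{vW}, diagrams whose function is multiplicity free \cite{Gut1}, and, by recent work of Jin and Li \cite{JinLi}, diagrams with exactly one maximal $2\times m$ or $m\times2$ rectangle, $m\ge2$. For general diagrams one has invariants, such as the row overlaps of \cite[Section 8]{RSvW} and the ribbon decompositions of \cite{Gut2}.

This paper proves necessity results with no bound on the thickness of the diagram or on the number of its thick parts. The first is the converse of \eqref{sufficient}.

\begin{theorem*}(Theorem \ref{converse})
Let $D$ be a connected skew diagram and $\beta$ a ribbon. Then $E\sim D\circ\beta$ if and only if $E=D'\circ\beta'$ with $D'\sim D$ and $\beta'\sim\beta$.
\end{theorem*}

To state the second, call a maximal run of consecutive diagonals of length at least $j$, for some $j\ge2$, a \emph{plateau} of $D$. Its \emph{margins} are the numbers of diagonals of $D$ lying before it and after it. The plateaus with $j=2$ are occupied by the components of the diagram $D^-$ left when the northwest border ribbon of $D$ is removed.

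\begin{theorem*}(Theorem \ref{rigidity})
A connected skew diagram $D$ with $N$ diagonals is rigid if either
\begin{enumerate}[(a)]
\item some component of $D^-$ with the greatest number of diagonals is skew-equivalent to no other component, and its margins are distinct and coprime, or
\item the margins of the plateaus that cover at least $3N/4$ diagonals have greatest common divisor $1$.
\end{enumerate}
\end{theorem*}

The same method gives the following.

\begin{theorem*}(Theorem \ref{density})
Among connected skew diagrams with $m$ cells, the proportion that are rigid tends to $1$ as $m\to\infty$. The same holds among those with $N$ diagonals as $N\to\infty$.
\end{theorem*}

Thus the power of $2$ conjecture and the necessity of the McNamara-van Willigenburg condition hold for almost all connected diagrams, and for all compositions of these with ribbons. We do not prove the two conjectures in full.

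The proofs attach to $D$ a projection $P_D$, and show that $s_D$ determines the sum of $P_D$ and its adjoint. The strategy of comparing two matrices and their transposes through low derivatives of a determinant is borrowed from the study of matrices with equal principal minors \cite{Loewy,CGGR}. The idea that a nontrivial coincidence forces periodicity goes back to \cite{BTvW}.

The paper is arranged as follows. Section \ref{diagrams} encodes diagrams as words. Section \ref{projection} constructs $P_D$, and Section \ref{differences} compares the projections of skew-equivalent diagrams. Sections \ref{composition}, \ref{necessary} and \ref{almostall} prove the three theorems in turn. Section \ref{conclusion} describes what remains open.

\section{Diagrams}\label{diagrams}

We use English notation and refer to \cite{Macdonald} for symmetric functions.

\subsection{Words}
Let $D=\lambda/\mu$ be connected, with $\ell$ rows, all nonempty, and $\mu_\ell=0$. Its \emph{width} is its number of diagonals, $N=\lambda_1+\ell-1$. Put
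$$
A=\{\lambda_i+\ell-i\}_{i=1}^\ell,\qquad B=\{\mu_i+\ell-i\}_{i=1}^\ell,\qquad C=[0,N]\setminus A .
$$
The \emph{word} $\omega_0\omega_1\cdots\omega_N$ of $D$ is given by
$$
\omega_i=\begin{cases}
\lp&\text{if } i\in B\cap C,\\
\rp&\text{if } i\notin B\cup C,\\
\vb&\text{if } i\in B\setminus C,\\
\dt&\text{if } i\in C\setminus B.
\end{cases}
$$
The letters $\vb$ and $\dt$ are \emph{flat}. This is the classical encoding of parallelogram polyominoes by two-coloured Motzkin paths; see \cite{DV}.

Number the diagonals $0,\ldots,N-1$ from the southwest. For $0<i<N$, the northwest border of $D$ enters diagonal $i$ by a north step exactly when $i\in B$, and the southeast border enters it by an east step exactly when $i\in C$. So the length of diagonal $i$ is the excess of left over right parentheses in $\omega_0\cdots\omega_i$. Connected diagrams of width $N$ therefore correspond bijectively to the words whose parentheses are balanced, with $\omega_0$ matched to $\omega_N$. Rotation reverses the word and exchanges the two parentheses. Writing $B^*,C^*$ for the sets of $D^*$, this gives
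\begin{equation}\label{rotation}
j\in B\iff N-j\notin C^*,\qquad j\in C\iff N-j\notin B^*.
\end{equation}

A balanced word factors uniquely into \emph{atoms}, each of which is a flat letter or the word of a connected diagram, called a \emph{block}. The atoms of $D$ are those of $\omega_1\cdots\omega_{N-1}$, and the blocks of $D$ are the components of $D^-$. The plateaus of $D$ correspond to the matched parentheses at positions $0<l<r<N$. Such a plateau has width $r-l$ and margins $l$ and $l'=N-r$.

\begin{example}\rm\label{staircase}
The diagram
$$
(4,3,2,1)/(2)=\begin{matrix}&&\times&\times\\ \times&\times&\times&\\ \times&\times&&\\ \times&&&\end{matrix}
$$
has word $\lp\,\vb\,\lp\,\rp\,\dt\,\vb\,\dt\,\rp$. Its only block is a single cell, with margins $2$ and $4$.
\end{example}

\subsection{Composition with a ribbon}
The diagram $D\circ\beta$ has one copy of the ribbon $\beta$ for each cell of $D$. Copies belonging to adjacent cells are joined end to end, by an east step or a north step according to the adjacency in $D$. Copies belonging to one diagonal of $D$ occupy the same diagonals, so each border of $D\circ\beta$ is the composition of the corresponding border of $D$ with $\beta$. Hence, if $\beta$ has word $\lp\mathbf u\rp$, then $D\circ\beta$ has word
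\begin{equation}\label{compword}
\omega_0\,\mathbf u\,\omega_1\,\mathbf u\cdots\mathbf u\,\omega_N .
\end{equation}
In particular $(D\circ\beta)^*=D^*\circ\beta^*$.

\section{The Jacobi-Trudi determinant and a projection}\label{projection}

Let $h_1,h_2,\ldots$ be the complete homogeneous symmetric functions, with $h_0=1$ and $h_k=0$ for $k<0$. Put $\FF=\QQ(h_1,h_2,\ldots)$ and $H=\sum_kh_kz^k$. The Jacobi-Trudi formula reads
$$
s_D=\det(h_{a-b})_{a\in A,\,b\in B}.
$$
For any two finite sets $A,B$ of equal size, this determinant vanishes unless the associated word is balanced. In that case the matrix is block lower triangular along the atoms, and the determinant is the product of the $s_\tau$ over the blocks $\tau$.

We shall use that $s_D$ is irreducible in $\QQ[h_1,h_2,\ldots]$ when $D$ is connected \cite[Corollary 6.3]{RSvW}, and that skew-equivalent diagrams have equally many rows \cite[Corollary 8.11]{RSvW}.

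The largest variable occurring in $s_D$ is $h_N$. It occurs linearly, with coefficient $(-1)^{\ell-1}s_{D^-}\neq0$. Define
$$
\Phi_D=\frac{s_D}{\partial s_D/\partial h_N}\in h_N+\QQ(h_1,\ldots,h_{N-1}).
$$
By irreducibility and positivity, $\Phi_D$ and $s_D$ determine each other. If $E\sim D$, then $E$ is connected of width $N$ and $s_{E^-}=s_{D^-}$. By unique factorization, the blocks of $E$ and $D$ then agree up to order and skew-equivalence.

\subsection{A Pad\'e approximant}
There are unique polynomials $f=f_D$ and $g=g_D$ over $\FF$, with constant term $1$ and with exponents in $B$ and $C$ respectively, such that
\begin{equation}\label{pade}
Hf\equiv g+\Phi_Dz^N\pmod{z^{N+1}}.
\end{equation}
Indeed, the conditions $[z^a]Hf=0$ for $a\in A\setminus\{N\}$ form a linear system with matrix
$$
\mathcal M=(h_{a-b})_{a\in A\setminus\{N\},\,b\in B\setminus\{0\}},\qquad \det\mathcal M=s_{D^-},
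$$
and Cramer's rule gives $[z^N]Hf=\Phi_D$. We write $f^*,g^*$ for the polynomials of $D^*$.

\begin{lemma}\label{gradient}
Connected diagrams $D,E$ of width $N$ are skew-equivalent if and only if $f_Df_{D^*}\equiv f_Ef_{E^*}\pmod{z^N}$.
\end{lemma}

\begin{proof}
Apply $\partial=\partial/\partial h_k$ to \eqref{pade}, where $1\le k\le N$. Then multiply by $f^*$ and take the coefficient of $z^N$. Since $\partial f$ has no constant term, we get
$$
[z^{N-k}]ff^*+[z^N]g^*\partial f=[z^N]f^*\partial g+\partial\Phi_D .
$$
The two middle terms vanish by \eqref{rotation}. So the coefficients of $ff^*$ below $z^N$ are the partial derivatives of $\Phi_D$. These determine $\Phi_D$, which is homogeneous of degree $N$.
\end{proof}

\subsection{The projection}
Let $\mm$ be the ideal generated by $z$ in $\FF[z]/(z^N)$, with basis $z,\ldots,z^{N-1}$. An operator $U$ on $\mm$ has entries $U_{ij}=[z^i]Uz^j$. Let $V_B$ and $V_C$ be the spans of the basis elements with exponents in $B$ and in $C$.

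For $\xi\in\mm$, let $\partial_\xi$ be the derivation of $\FF$ with $\partial_\xi H\equiv\xi H\pmod{z^N}$ and $\partial_\xi h_k=0$ for $k\ge N$. It depends $\FF$-linearly on $\xi$, and we let it act on operators entry by entry. Define
$$
P_D\,\xi=-\partial_\xi f/f,\qquad \langle\xi,\eta\rangle=[z^N]\,Hff^*\xi\eta\qquad(\xi,\eta\in\mm).
$$
By Lemma \ref{gradient}, this symmetric bilinear form depends only on $s_D$.

\begin{proposition}\label{P}
The operator $P=P_D$ has the following properties.
\begin{enumerate}[(i)]
\item It is the projection of $\mm$ onto $V_B/f$ along $V_C/g$, and $\xi-P\xi=\partial_\xi g/g$.
\item $\langle P\xi,\eta\rangle=\langle\xi,P_{D^*}\eta\rangle$.
\item $(\partial_\xi P)\eta=P\xi\cdot P\eta-P(\xi\cdot P\eta+\eta\cdot P\xi-\xi\eta)$.
\item $P_{ij}=0$ if $j$ lies in a later atom than $i$. If an atom occupies the positions $[l,r]$, then $P_{lr}$ is $1/\Phi_\tau$, $1$ or $0$, according as the atom is a block $\tau$, the letter $\vb$ or the letter $\dt$.
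\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $H\equiv g/f\pmod{z^N}$, we have $\xi=\partial_\xi g/g-\partial_\xi f/f$. So $V_B/f$ and $V_C/g$ span $\mm$, and their dimensions add up to $N-1$.

(ii) We have $Hff^*\equiv fg^*\equiv gf^*\pmod{z^N}$. By \eqref{rotation}, it follows that $V_B/f$ is orthogonal to $V_{C^*}/g^*$ and $V_C/g$ is orthogonal to $V_{B^*}/f^*$. Hence both sides equal $\langle P\xi,P_{D^*}\eta\rangle$.

(iii) By linearity we may take $\eta=z^j$. Write $P\eta=F/f$ and $\eta-P\eta=G/g$, with $F\in V_B$ and $G\in V_C$. Applying $\partial_\xi$ gives
$$
(\partial_\xi P)\eta=\frac{\partial_\xi F}{f}+P\xi\cdot P\eta,\qquad
-(\partial_\xi P)\eta=\frac{\partial_\xi G}{g}-(\xi-P\xi)(\eta-P\eta).
$$
Adding these and applying $P$ yields $\partial_\xi F/f=-P(\xi\cdot P\eta+\eta\cdot P\xi-\xi\eta)$.

(iv) Regard $\mathcal M^{-1}$, padded with zeros, as an operator on $\mm$. By (i), $P$ is the composite $f^{-1}\mathcal M^{-1}Hf$, where a series acts by multiplication. Since $\mathcal M$ is block lower triangular along the atoms, (iv) holds for $\mathcal M^{-1}$. It is preserved by multiplication on either side by lower unitriangular matrices, and $f^{-1}$ and $Hf$ are such matrices.
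\end{proof}

\section{Skew-equivalence and differences of projections}\label{differences}

Throughout this section $D$ is connected of width $N$, and $E\sim D$. Applying $\partial_\xi$ to Lemma \ref{gradient} gives our basic identity,
\begin{equation}\label{sum}
P_D+P_{D^*}=P_E+P_{E^*}.
\end{equation}
Put
$$
X=P_D-P_E,\qquad Y=P_D-P_{E^*}.
$$
Replacing $E$ by $E^*$ exchanges $X$ and $Y$. By \eqref{sum} and Proposition \ref{P}(ii), both are skew-adjoint.

\begin{lemma}\label{flat}
Suppose that position $i$ is a flat atom of both $D$ and $D^*$, with the same letter in each. Then $X_{ij}=0$ for all $j\ge i$.
\end{lemma}

\begin{proof}
Suppose that $i$ lies in a block of $E$ or of $E^*$. Among the blocks of these two diagrams that contain $i$, choose one whose interval $[l,r]$ is maximal. By Proposition \ref{P}(iv), the $(l,r)$ entry of the right side of \eqref{sum} is $1/\Phi_\tau$ or $1/\Phi_\tau+1/\Phi_\sigma$, where $\tau,\sigma$ have width $r-l$. This is nonzero, because $\Phi_\tau+\Phi_\sigma$ is $2h_{r-l}$ plus a function of earlier variables. But the same entry of the left side is zero.

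Hence $i$ is a flat atom of $E$ and $E^*$, and $X_{ij}=0$ for $j>i$. The $(i,i)$ entry of \eqref{sum} is $0$ or $2$, so all four letters agree and $X_{ii}=0$.
\end{proof}

\begin{definition}\rm
The \emph{reach} of a nonzero operator $U$ on $\mm$ is the largest value $p$ of $j-i$ with $U_{ij}\ne0$. Its \emph{symbol} is the sequence $i\mapsto U_{i,i+p}$, taken to be zero where this entry does not exist.
\end{definition}

\begin{lemma}\label{symbol}
If $E\neq D$, then $X$ is nonzero and has reach $p\ge0$. With $M=N-p$, its symbol $x$ is supported on $[1,M-1]$ and satisfies $x(i)=-x(M-i)$.
\end{lemma}

\begin{proof}
Suppose that $X$ is strictly lower triangular. For $0\ne b\in B$, the element $P_E(z^b/f)=z^b/f-X(z^b/f)$ has lowest term $z^b$, so $b$ belongs to the set $B$ of $E$. The same argument applies to $C$, using $1-P_E$, and with $D$ and $E$ exchanged. Hence $D=E$.

The last assertion follows from $\langle Xz^{i+p},z^{N-i}\rangle=-\langle z^{i+p},Xz^{N-i}\rangle$.
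\end{proof}

\begin{lemma}\label{cubic}
Let $E\ne D,D^*$, and let $X,Y$ have reaches $p,q$ and symbols $x,y$. If $i,j\ge1$ and $i+p,\ j+q,\ i+j$ are all less than $N$, then
\begin{multline}\label{cubiceq}
x(i)y(j)+x(j+q-p)\,y(i+p-q)\\
=x(i+j)\big(y(j)+y(i+p-q)\big)+y(i+j)\big(x(i)+x(j+q-p)\big).
\end{multline}
Moreover $p+q<N$.
\end{lemma}

\begin{proof}
With $P=P_D$, we have $P_E=P-X$, $P_{E^*}=P-Y$ and $P_{D^*}=P-X-Y$. Apply $\partial_\xi$ to \eqref{sum} and use Proposition \ref{P}(iii) four times. Only the terms bilinear in $X$ and $Y$ survive, and they give
$$
X\xi\cdot Y\eta+X\eta\cdot Y\xi=X(\xi\cdot Y\eta+\eta\cdot Y\xi)+Y(\xi\cdot X\eta+\eta\cdot X\xi).
$$
For $\xi=z^{i+p}$ and $\eta=z^{j+q}$, the coefficient of $z^{i+j}$ is \eqref{cubiceq}.

Suppose that $p+q\ge N$, and let $i$ and $j$ be the largest elements of the supports of $x$ and $y$. Then $i+j<(N-p)+(N-q)\le N$, so \eqref{cubiceq} applies. Its right side is zero, while its left side is $x(i)y(j)$ or $2x(i)y(j)$. This is a contradiction.
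\end{proof}

\section{Composition with ribbons}\label{composition}

We now prove the converse of \eqref{sufficient}. The proof evaluates \eqref{sum} under the specialization that splits a skew Schur function into its $n$-quotient, which goes back to Littlewood; see \cite[Section I.5, Example 24]{Macdonald}.

\begin{theorem}\label{converse}
Let $D$ be a connected skew diagram and $\beta$ a ribbon. Then $E\sim D\circ\beta$ if and only if $E=D'\circ\beta'$ with $D'\sim D$ and $\beta'\sim\beta$.
\end{theorem}

\begin{proof}
One direction is \eqref{sufficient}. For the other, let $D$ have width $N$, let $\beta$ have $n$ cells, and let $E\sim F=D\circ\beta$. Then $E$ is connected of width $nN$. For $0\le\rho<n$, call the subword in the positions congruent to $\rho$ modulo $n$ the \emph{runner} $\rho$. Runner $0$ has $N+1$ letters and the others have $N$.

\smallskip\noindent\emph{Step 1: runner $0$.}
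Let $\varphi$ be the ring homomorphism with $\varphi(H(z))=H(z^n)$. It sends $h_{a-b}$ to zero unless $a\equiv b\pmod n$. So $\varphi(s_E)$ is zero unless every runner of $E$ is balanced, and is then $\pm\prod s_\tau$, over the blocks $\tau$ of all the runners. On the other hand, $\varphi(s_E)=\varphi(s_F)=\pm s_D$ by \eqref{compword}.

As $s_D$ is irreducible, the runners of $E$ contain just one block $D'$ between them, and $D'\sim D$. This block has $N+1$ letters, so it is the whole of runner $0$. Every other runner consists of flat letters.

\smallskip\noindent\emph{Step 2: every other runner is constant.}
The entries of $P_E$ have only powers of $s_{E^-}$ in their denominators, and $\varphi(s_{E^-})=\pm s_{(D')^-}\ne0$. The same applies to $E^*$, $F$ and $F^*$. So we may apply $\varphi$ to the identity $P_E+P_{E^*}=P_F+P_{F^*}$.

Put $t=z^n$, and let $f,g,f^*,g^*$ denote the polynomials of $D'$ and $(D')^*$, written in the variable $t$. By the uniqueness in \eqref{pade}, they are the images under $\varphi$ of the polynomials of $E$ and $E^*$.

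Fix $0<\rho<n$, and identify the span of $z^\rho,z^\rho t,\ldots,z^\rho t^{N-1}$ with $R=\FF[t]/(t^N)$. For $I\subseteq[0,N-1]$, let $W_I\subseteq R$ be the span of the $t^i$ with $i\in I$. Let $I$ and $J$ be the sets of places where runner $\rho$ of $E$ has the letters $\vb$ and $\dt$, and define $I^*,J^*$ likewise for $E^*$. By Proposition \ref{P}(i), on $R$
\begin{itemize}
\item $\varphi(P_E)$ is the projection onto $W_I/f$ along $W_J/g$,
\item $\varphi(P_{E^*})$ is the projection onto $W_{I^*}/f^*$ along $W_{J^*}/g^*$,
\item each of $\varphi(P_F)$ and $\varphi(P_{F^*})$ is $0$ or the identity, because the corresponding runners are constant.
\end{itemize}
Hence the first two projections add up to a scalar $c\in\{0,1,2\}$.

Suppose that $I$ and $J$ are both nonempty, so that $N\ge2$. Taking traces gives $|I|+|I^*|=cN$, so $c=1$. The two projections are then complementary, that is,
$$
uW_I=W_{J^*},\qquad vW_J=W_{I^*},\qquad\text{where } u=g^*/f,\quad v=f^*/g .
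$$
Multiplication by a unit preserves orders of vanishing. So $J^*=I$ and $I^*=J$, and therefore $uW_I=W_I$ and $vW_J=W_J$.

Now $u/v=H(t)^2$ in $R$, so at least one of $u,v$ has a nonzero linear term. Suppose that $v$ does. Then $j\in J$ implies $j+1\in J$ whenever $j<N-1$, so $I=[0,s]$ with $s\le N-2$. For $1\le k\le N-1$, take $i=\max(0,s+1-k)$. Then $i\in I$ and $i+k\in J$, so $ut^i\in W_I$ forces $[t^k]u=0$. Thus $u=1$, that is, $f\equiv g^*\pmod{t^N}$.

Differentiating this congruence and using Proposition \ref{P}(i), we get $P_{(D')^*}-P_{D'}=1$ on a space of dimension $N-1\ge1$. This is impossible, as both projections have trace $\ell-1$, where $\ell$ is the number of rows of $D'$. If instead $u$ has a nonzero linear term, the same argument gives $v=1$ and $P_{D'}-P_{(D')^*}=1$, which is equally impossible.

So runner $\rho$ is constant. By \eqref{compword}, $E=D'\circ\beta'$ for a ribbon $\beta'$ with $n$ cells.

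\smallskip\noindent\emph{Step 3: the ribbon.}
The letters of $F$ in positions $1,\ldots,n-1$ are flat and agree with those of $\beta$. So the equations in \eqref{pade} of degree less than $n$ form the same unitriangular system for $F$ as for $\beta$, and $f_F\equiv f_\beta\pmod{z^n}$. The same holds for $F^*$, $E$ and $E^*$, with $\beta^*$, $\beta'$ and $(\beta')^*$. Lemma \ref{gradient} for $F$ and $E$ now gives
$$
f_\beta f_{\beta^*}\equiv f_{\beta'}f_{(\beta')^*}\pmod{z^n},
$$
and the same lemma for $\beta$ and $\beta'$ gives $\beta'\sim\beta$.
\end{proof}

The word \eqref{compword} and the number $n$ determine both factors. Together with the classification of ribbons \cite[Theorem 4.1]{BTvW}, this yields the following.

\begin{corollary}\label{sizes}
We have $|[D\circ\beta]|=|[D]|\cdot|[\beta]|$. If $D$ is rigid, then this number is a power of $2$. In that case every member of $[D\circ\beta]$ is obtained from a factorization $D\circ\beta_1\circ\cdots\circ\beta_k$ of $D\circ\beta$, with each $\beta_i$ a ribbon, by rotating some of the factors.
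\end{corollary}

\section{Necessary conditions}\label{necessary}

We next show that a nontrivial skew-equivalence forces the symbol of $X$ to be periodic. Call a block of $D$ \emph{simple} if no other block of $D$ is skew-equivalent to it. Call a plateau \emph{long} if its margins satisfy $4(l+l')\le N$.

We use the theorem of Fine and Wilf \cite{FW}: a sequence of length at least $l+l'-\gcd(l,l')$ that has periods $l$ and $l'$ also has period $\gcd(l,l')$.

\subsection{A simple block of greatest width}

\begin{proposition}\label{simple}
Let $\tau$ be a simple block of $D$ of greatest width, with margins $l\ne l'$. Let $E\sim D$ with $E\neq D,D^*$. After replacing $E$ by $E^*$ if necessary, we have $M\ge l+l'$, and there is a nonzero sequence $\bar x$ on $[1,M-1]$, over a field of characteristic zero, that
\begin{enumerate}[(i)]
\item has period $\gcd(l,l')$,
\item satisfies $\bar x(i)=-\bar x(M-i)$, and
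\item vanishes wherever $x$ does.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w=N-l-l'$ be the width of $\tau$. The diagram $E$ has no wider block, and it has exactly one block $\tau'\sim\tau$. Let $\mathcal O$ be the localization of $\QQ[h_1,h_2,\ldots]$ at the prime $s_\tau$. It is a discrete valuation ring with uniformizer $\Phi_\tau$, and $1/\Phi_\sigma\in\mathcal O$ for every connected $\sigma\not\sim\tau$.

By Proposition \ref{P}(iv), the entries $\Phi_\tau(P_D)_{i,i+w}$ lie in $\mathcal O$, and they reduce to the indicator sequence $\delta_l$ of the position $l$. The analogous statements hold for $D^*$, $E$ and $E^*$. So \eqref{sum} shows that $\tau'$ begins at $l$ or at $l'$. After rotating $E$, we may assume that it begins at $l$.

Then $Y$ has reach $q=w$, and $\Phi_\tau y$ reduces to $\bar y=\delta_l-\delta_{l'}$. Also $p\le w$, so $e=q-p=M-l-l'$ is nonnegative. Multiply $x$ by the power of $\Phi_\tau$ that makes it integral with nonzero reduction, and let $\bar x$ be that reduction. Then (ii) and (iii) hold, and $\bar x,\bar y$ satisfy \eqref{cubiceq}.

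Take $j=l$ in \eqref{cubiceq} and put $c=\bar x(l')$, so that $\bar x(l+e)=\bar x(M-l')=-c$. For $1\le i\le M-l-1$ we obtain
$$
\bar x(i)-c\,\bar y(i-e)=\bar x(i+l)\big(1+\bar y(i-e)\big)+\bar y(i+l)\big(\bar x(i)-c\big).
$$
In this range $\bar y(i-e)$ is zero unless $i=M-l'$, when it is $1$ and $\bar x(i)=-c$. Similarly $\bar y(i+l)$ is zero unless $i+l=l'$, when it is $-1$ and $\bar x(i+l)=c$. There are four cases.
\begin{itemize}
\item If neither exception occurs, the equation is $\bar x(i)=\bar x(i+l)$.
\item If only the first occurs, it gives $\bar x(i+l)=-c$.
\item If only the second occurs, it gives $\bar x(i)=c$.
\item If both occur, it gives $-2c=4c$, so $c=0$.
\end{itemize}
In every case $\bar x(i)=\bar x(i+l)$. Exchanging $l$ and $l'$ only changes the sign of $\bar y$, so $\bar x$ also has period $l'$. Since $M-1\ge l+l'-1$, the Fine-Wilf theorem gives (i).
\end{proof}

\subsection{Long plateaus}

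\begin{proposition}\label{long}
Suppose that $D$ has a long plateau, and let $d$ be the greatest common divisor of the margins of all its long plateaus. Let $E\sim D$ with $E\neq D,D^*$. After replacing $E$ by $E^*$ if necessary, the symbol $x$ has period $d$ on $[1,M-1]$.
\end{proposition}

\begin{proof}
By Lemma \ref{cubic} we may assume that $p<N/2$, so $M>N/2$. All long plateaus lie in one block $\tau$, whose width $w$ is at least $3N/4$. Let $l,l'$ be its margins. The diagram $E$ has a unique block of greatest width $w$. Since $p<w$, Proposition \ref{P}(iv) shows that this block also begins at $l$.

Consider a long plateau on the positions $[k,r]$, with margins $k$ and $k'=N-r$, and let $\sigma$ be the diagram with word $\omega_k\cdots\omega_r$. Put
$$
\eta=z^kf_\sigma/f-z^kg_\sigma/g=z^k(Hf_\sigma-g_\sigma)/g .
$$
By \eqref{pade} for $\sigma$, the element $\eta$ is divisible by $z^r$. By Proposition \ref{P}(i), $P_D\eta=z^kf_\sigma/f$, which has lowest term $z^k$.

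Subtracting Proposition \ref{P}(iii) for $E$ from the same formula for $D$ gives
\begin{multline*}
(\partial_\xi X)\eta=X\xi\cdot P_D\eta-X(\xi\cdot P_D\eta)\\
+P_E\xi\cdot X\eta-X(\eta\cdot P_D\xi-\xi\eta)-P_E(\xi\cdot X\eta+\eta\cdot X\xi).
\end{multline*}
Take $\xi=z^{i+p}$ with $1\le i<M-k-k'$, so that $i+k<r-p$, and compare coefficients of $z^{i+k}$. The left side, and the third and fourth terms on the right, are divisible by $z^{r-p}$ and contribute nothing. The first two terms contribute $x(i)-x(i+k)$.

In the last term, the argument of $P_E$ is divisible by $z^{i+r}$. It is therefore zero if $i\ge k'$. If $\sigma=\tau$, this term contributes nothing for any $i\ge1$, because $P_E$ has reach $w=r-k$ and its symbol is supported at $k$. We have shown that
\begin{align}
x(i)&=x(i+k)&&\text{for } k'\le i<M-k-k',\label{inner}\\
x(i)&=x(i+l)&&\text{for } 1\le i<M-l-l'.\label{outer}
\end{align}
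Since $P_{D^*}-P_{E^*}=-X$, the same statements hold with the two margins exchanged.

By the antisymmetry of $x$, equation \eqref{outer} also holds for $l'<i<M-l$. As $M>2(l+l')$, the two ranges cover $[1,M-l-1]$. So $x$ has period $l$ on $[1,M-1]$, and likewise period $l'$. By the Fine-Wilf theorem, it is the restriction of a sequence on $\ZZ$ of period $\gcd(l,l')$.

The range in \eqref{inner} contains $M-k-2k'>k\ge l$ consecutive integers, so it covers a full period. Hence the extended sequence has period $k$, and likewise $k'$. It therefore has period $d$.
\end{proof}

\subsection{Rigidity}

An antisymmetric sequence of period $1$ is zero. So Propositions \ref{simple} and \ref{long} give the second main result.

\begin{theorem}\label{rigidity}
A connected skew diagram is rigid if either
\begin{enumerate}[(a)]
\item it has a simple block of greatest width whose margins are distinct and coprime, or
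\item it has long plateaus, and their margins have greatest common divisor $1$.
\end{enumerate}
\end{theorem}

\begin{corollary}
A connected skew diagram with at least eight diagonals is rigid if every diagonal other than the first and the last has at least two cells.
\end{corollary}

\begin{remark}\rm
The divisor $1$ in (a) cannot be replaced by any $d>1$. For $d=2$, the diagram of Example \ref{staircase} is skew-equivalent to its transpose \cite[Example 7.8]{RSvW}, which is not its rotation. For $d\ge3$, let $D$ have word $\lp\,\dt\,\lp\,\rp\,\rp$ and let $\beta\neq\beta^*$ be a ribbon with $d$ cells. Then $D\circ\beta$ has a single block, with margins $2d$ and $d$, and its class has at least four members.
\end{remark}

When the margins are not coprime, we can combine Proposition \ref{simple} with Lemma \ref{flat}. Call a position $j$ \emph{mirrored} if $j$ and $N-j$ are flat atoms of $D$ with the same letter. At such a position $x(j)=0$, which proves the following.

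\begin{corollary}\label{mirrored}
Suppose that $D$ has a simple block of greatest width with margins $l\ne l'$. If every residue class modulo $\gcd(l,l')$ contains a mirrored position less than $l+l'$, then $D$ is rigid.
\end{corollary}

\section{Almost all diagrams}\label{almostall}

\begin{theorem}\label{density}
The proportion of rigid diagrams tends to $1$
\begin{enumerate}[(i)]
\item among connected skew diagrams with $N$ diagonals, as $N\to\infty$, and
\item among connected skew diagrams with $m$ cells, as $m\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
The number of connected diagrams of width $N$ is the Catalan number $\mathrm{Cat}_N$. The number of balanced words of length $k$ is $\mathrm{Cat}_{k+1}$, and $\sum_{k\ge0}\mathrm{Cat}_{k+1}4^{-k}=4$.

Fix $J$ and balanced words $\mathbf u_1,\mathbf v_1,\ldots,\mathbf u_J,\mathbf v_J$ of total length $s$. Consider the diagrams of width $N$ whose word has the form
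$$
\lp\,\mathbf u_1\,\lp\,\mathbf u_2\cdots\lp\,\mathbf u_J\;\sigma\;\mathbf v_J\,\rp\cdots\mathbf v_2\,\rp\,\mathbf v_1\,\rp
$$
with $\sigma$ the word of a connected diagram. Their proportion is $\mathrm{Cat}_{N-2J-s}/\mathrm{Cat}_N$, which tends to $4^{-2J-s}$. For finitely many tuples of words and large $N$ these families are disjoint, and all the displayed inner pairs, including that of $\sigma$, are long plateaus.

If some $\mathbf u_i$ is empty, then one of these plateaus has left margin $1$, or two of them have consecutive left margins. So Theorem \ref{rigidity}(b) applies. The limiting proportions sum to $(4\cdot4/16)^J=1$ over all tuples, and to $(3\cdot4/16)^J$ over the tuples with no empty $\mathbf u_i$. Hence the lower limit of the rigid proportion is at least $1-(3/4)^J$, for every $J$.
\end{proof}

\begin{proof}[Proof of (ii)]
Give a flat atom weight $1$, and a block $\tau$ of width $w$ weight $|\tau|+w+1$. The weights of the atoms of $D$ then add up to $|D|-1$. There are at most $4^w$ blocks of width $w$, each of weight at least $2w+1$. So the sum of $\theta^{\text{weight}}$ over all atoms converges for $0<\theta<1/2$, and it exceeds $1$ when $\theta$ is close to $1/2$. Fix the $\theta<1/2$ for which it equals $1$.

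Choose an infinite sequence of independent atoms, each with probability $\theta^{\text{weight}}$, and write them one after another from position $1$. Condition on some initial segment having total weight $m-1$. That segment is then the sequence of atoms of a uniformly random connected diagram $D$ with $m$ cells. By the renewal theorem \cite[Chapter XIII]{Feller}, the conditioning event has probability bounded away from $0$. So an event whose probability tends to $0$ still has this property after conditioning.

The weights have exponential tails. Hence there is $\delta>0$ such that, with probability tending to $1$, the diagram $D$ has at least $\delta m$ atoms, and each of the first $m$ atoms has at most $K=\lceil\log^2m\rceil$ letters. We verify the hypotheses of Corollary \ref{mirrored} in three steps.

\smallskip\noindent\emph{Step 1: every block of greatest width is simple.}
Let $\epsilon_w$ be the probability that two independent atoms, each conditioned to be a block of width $w$, are skew-equivalent. We claim that $\epsilon_w\to0$.

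Fix $s$. A block of width $w$ with at most $s$ flat letters has at least $(w-1-s)/2$ inner pairs of parentheses. Replacing one such pair by two letters $\dt$ gives a more probable block of the same width, and each block arises from at most $\binom{s+2}{2}$ such replacements. So the conditional probability of having at most $s$ flat letters is $O(1/w)$.

Given the parentheses of a block, its flat letters are independent and uniform. Its number of rows is the number of letters $\lp$ and $\vb$. If there are more than $s$ flat letters, this number takes any given value with probability at most $1/\sqrt s$. Skew-equivalent blocks have equally many rows, so the claim follows.

Let $\pi_w$ be the probability that an atom is a block of width at least $w$. Inserting $\dt$ after the first letter of a block raises its width by $1$ and its weight by $2$, so $\pi_{w+1}\ge\theta^2\pi_w$. Given $L$, for large $m$ we can therefore choose $w$ with $L\le m\pi_w\le L/\theta^2$, and $w\to\infty$ with $m$.

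The probability that no block of width at least $w$ occurs among the first $\delta m$ atoms is at most $e^{-\delta L}+o(1)$. The expected number of skew-equivalent pairs of such blocks among the first $m$ atoms is at most $(m\pi_w)^2\sup_{j\ge w}\epsilon_j=o(1)$. As $L$ is arbitrary, Step 1 holds with probability tending to $1$.

\smallskip\noindent\emph{Step 2: the margins are distinct and $\gcd(l,l')\le\sqrt m$.}
Given the multiset of atoms of $D$, their order is uniformly random. Select a simple block of greatest width, as a function of this multiset, and condition also on the order of the other atoms. The sum $S=l+l'\le m$ of the margins of the selected block is then fixed, and $l$ is uniform on a set of at least $\delta m$ values.

Each divisor of $S$ greater than $\sqrt m$ has at most $\sqrt m$ multiples in $[1,S]$, and $S$ has $m^{o(1)}$ divisors. So only $m^{1/2+o(1)}$ values of $l$ satisfy $l=l'$ or $\gcd(l,S)>\sqrt m$.

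\smallskip\noindent\emph{Step 3: mirrored positions.}
We work with the unconditioned sequence. Fix $N\in[\delta m,m]$, a modulus $d\le\sqrt m$ and a residue class modulo $d$. For large $m$, choose $s=\lfloor m^{1/3}\rfloor$ positions $j_1<\cdots<j_s\le N/3$ in this class, at mutual distance at least $K$. Consider the $2s$ targets
$$
j_1<\cdots<j_s<N-j_s<\cdots<N-j_1 .
$$
Say that a target is \emph{hit} if it carries the atom $\dt$, or if some atom beginning at or before the previous target has more than $K$ letters.

The probability that an atom begins at a given position is positive, and by the renewal theorem it is bounded below. So there is a constant $\kappa>0$ such that each target is hit with probability at least $\kappa$, conditionally on the atoms beginning at or before the previous target. The hits therefore dominate independent trials with success probability $\kappa$. In particular, the probability that there is no $i$ for which both $j_i$ and $N-j_i$ are hit is at most $(1-\kappa^2)^s$.

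There are at most $m^2$ choices of $N$, $d$ and the residue class. Hence, with probability tending to $1$, every residue class modulo every $d\le\sqrt m$ contains a mirrored position of $D$ that is at most $N/3$, where $N$ is now the width of $D$. Since $l+l'\ge N-K>N/3$, Corollary \ref{mirrored} completes the proof.
\end{proof}

\section{Towards a complete classification}\label{conclusion}

The conjectures of \cite{RSvW} and \cite{MvW} remain open in general. Corollary \ref{sizes} shows that a smallest connected counterexample to the power of $2$ conjecture is not a composition $D\circ\beta$ with both factors larger than one cell. Theorem \ref{density} shows that the connected counterexamples to either conjecture, if there are any, have density zero.

Two steps are missing from the present method. First, Propositions \ref{simple} and \ref{long} make only the symbol of $X$ periodic, and only for diagrams with a distinguished block. The classification conjecture predicts a periodic structure in the whole word of every diagram that is not rigid.

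Second, the proof of Theorem \ref{converse} needs $\varphi(s_{E^-})\neq0$, which holds because the inner factor is a ribbon. An extension to inner factors with blocks would supply converses for the compositions $\alpha\circ D$ and $\alpha\circ_\omega D$ of \cite{RSvW}. We have not proved such an extension.

\end{document}
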